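\documentclass[11pt]{article}
\usepackage{amsmath,fullpage}

\newcommand{\E}{\mathbf E}
\renewcommand{\paragraph}[1]{\medskip \noindent {\bf{#1}}}
\newcommand{\qed}{\mbox{}\hspace*{\fill}\nolinebreak\mbox{$\rule{0.6em}{0.6em}$}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{\noindent{\bf Proof:}}{\qed\par}

\begin{document}
\title{Short Proofs for Hybrid Keyword Search Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The hybrid auction of Goel and Munagala accepts two bids from each advertiser,
one for an impression and one for a click. Its two central guarantees are that
myopic, risk-neutral advertisers do best by bidding truthfully, and that under
Beta priors it keeps a $1-1/e$ fraction of the revenue of the per-click
auction. We give short, self-contained proofs of both.
\begin{enumerate}
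\item Truthfulness, including strong dominance, follows from one formula for
  the advertiser's profit. The original $\epsilon$-case analysis is not needed.
\item The revenue bound follows from one application of Jensen's inequality,
  because the click probability divided by its mean is a conditional
  expectation of a standard exponential variable. We use no majorization, no
  crossing argument, and no optimization over the parameters of the prior.
\end{enumerate}
The same arguments give both guarantees for multiple slots.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A search engine that charges for clicks has to estimate the click-through rate
(CTR) of every advertisement, and the advertiser often has a better estimate
than it does. Goel and Munagala~\cite{gm} introduced the hybrid auction to make
use of this information: the advertiser names a per-impression price along with
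its per-click price, and the auctioneer uses whichever appears to be worth
more. They proved that the auction is truthful~\cite[Theorem 3.1]{gm}, and
that well-informed advertisers can reduce its expected revenue by at most a
$1/e$ fraction relative to per-click bidding~\cite[Theorem 3.2]{gm}. We know of
no later proof of either theorem. For an equilibrium analysis of a related
format, see Zhu and Wilbur~\cite{zw}.

The work in the revenue theorem lies in the inequality
$\E[\min(X,\mu)]\ge(1-1/e)\mu$ for a Beta variable $X$ with mean $\mu$. Two
routes to it are known to us:
\begin{enumerate}
\item The proof in~\cite{gm} moves the two parameters, at constant mean, until
  one of them equals $1$. It shows that the old and new distribution functions
  cross once and invokes Lorenz dominance. Two boundary families remain, and
  their optimization is left to the reader. The monotonicity used here is also
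  a special case of a theorem of Letac and Piccioni~\cite{lp}.
\item One can apply the general comparison between an ageing distribution and
  the exponential with the same mean. This passes from log-concavity of the
  density to the convex order, by way of failure rates~\cite{bp} or sign
  changes~\cite{whitt}. Arab, Oliveira and Wiklund~\cite{aow} use sign changes
  to obtain finer comparisons among Beta and Gamma distributions.
\end{enumerate}
The inequality is therefore not new. Our contribution is a proof that needs
none of these comparison theorems.

\subsection{Our results}

Section~\ref{sec:hybrid} gives the model. We prove both of the theorems above
at full strength. The results of~\cite{gm} on risk and on longer time horizons
are not treated here.

\paragraph{Truthfulness.}
In section~\ref{sec:truthful} we write the profit of a truthful advertiser as a
constant multiple of its profit in an ordinary second-price auction. Vickrey's
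argument~\cite{vickrey} then applies. For weak dominance this merges the two
cases of~\cite{gm}; for strong dominance it replaces their list of deviations
by a single choice of competing bid.

\paragraph{Revenue.}
In section~\ref{sec:revenue} we follow~\cite{gm} in reducing the theorem to the
Beta inequality. We then multiply $X$ by an independent factor that makes the
product exactly exponential. The product identity belongs to the classical
beta--gamma algebra (see Dufresne~\cite{dufresne}), and we verify it in one
line. Applying Jensen's inequality to an independent factor is a standard
device for the convex order~\cite{ss}. Together they give the constant $1-1/e$
directly.

\paragraph{Multiple slots.}
Section~\ref{sec:multi} treats the laddered auction, for which~\cite{gm} states
truthfulness without a proof and gives no revenue bound. We obtain both from
the well-known decomposition of a position auction into multi-unit auctions
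(see, e.g.,~\cite{dhy}).

\section{The Hybrid Auction Scheme}
\label{sec:hybrid}

One slot is offered to $n\ge2$ advertisers. For each advertiser $j$ the
auctioneer announces an index $q_j>0$, and $j$ submits a pair $(m_j,c_j)$ of
non-negative numbers. Its \emph{effective bid} is
\[
  R_j=\max(m_j,\,c_jq_j).
\]
The highest effective bid wins. Let $R_{-j}=\max_{i\ne j}R_i$. A winner $j$ pays
$R_{-j}$ per impression if $m_j>c_jq_j$, and $R_{-j}/q_j$ per click otherwise.
The \emph{per-click auction} is the same scheme with every $m_j$ set to zero.
Both auctions break ties by the same fixed order.

\subsection{Auctioneer Model}

The auctioneer has a prior on the CTR of $j$, with mean $\mu_j$. In~\cite{gm}
this prior is Beta$(\alpha_j,\beta_j)$ with $\alpha_j,\beta_j\ge1$, where
Beta$(\alpha,\beta)$ has density proportional to
$x^{\alpha-1}(1-x)^{\beta-1}$ on $(0,1)$ and mean $\alpha/(\alpha+\beta)$.

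The revenue theorem of~\cite{gm} takes $q_j$ to be the Gittins
index~\cite{gittins} of the prior, for an arbitrary discount factor. This is
the largest fee per impression at which some policy that buys at least one
impression breaks even in discounted expectation, when a click is worth $1$.
Buying exactly one impression breaks even at fee $\mu_j$, so $q_j\ge\mu_j$. We
use nothing else about the index.

\subsection{Advertiser Model}

Advertiser $j$ values a click at $v_j\ge0$, and its own prior on its CTR has
mean $p_j$. It is myopic and risk-neutral, that is, it maximizes its expected
profit in the current auction. Its \emph{truthful bid} is $(v_jp_j,v_j)$. Define
\[
  V_j=v_j\max(p_j,q_j),\qquad \kappa_j=\min(1,\,p_j/q_j).
\]
Then $V_j$ is the effective bid of the truthful bid, and $\kappa_jV_j=v_jp_j$.

\section{Myopic Advertisers}
\label{sec:myopic}

\subsection{Truthfulness}
\label{sec:truthful}

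Fix an advertiser, omit its subscript, and write $R$ for the highest competing
effective bid. The second sentence of the theorem below is strong dominance as
defined in~\cite{gm}.

\begin{theorem}
\label{thm:truth}
For all $q$ and $R$, the bid $(vp,v)$ maximizes expected profit. If $p>0$, every
other bid is strictly worse for some $q$ and $R$.
\end{theorem}
\begin{proof}
A winner's expected payment is $R$ or $Rp/q$, and the smaller of these is
$\kappa R$. So any bid earns at most
\[
  vp-\kappa R=\kappa(V-R)
\]
when it wins, and zero when it loses. The truthful bid has effective bid $V$.
It also pays the smaller price, since it is charged per impression exactly when
$p>q$ (unless $v=0$, when it can only win at $R=0$). It therefore earns
$\kappa\max(V-R,0)$, which is optimal.

The function $q\mapsto\max(m,cq)$ determines $(m,c)$: its limit at $0$ is $m$
and its eventual slope is $c$. Hence any other bid has, for some $q$, an
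effective bid different from $V$. Take $R$ strictly between the two. Since
$\kappa>0$, the other bid either loses when $\kappa(V-R)>0$ or wins when
$\kappa(V-R)<0$, and so is strictly worse.
\end{proof}

\medskip
The condition $p>0$ is implicit in~\cite{gm} and cannot be removed: when $p=0$,
all bids $(0,c)$ earn zero. If $p<1$, indices $q\le1$ suffice, since agreement
with $V$ as $q\to0$ and at $q=1$ already forces $(m,c)=(vp,v)$.

\subsection{Well-Informed Advertisers and the Auctioneer's Revenue}
\label{sec:revenue}

Now fix the values $v_j$ and indices $q_j$. Suppose that $p_j$ is the true CTR
of $j$, drawn from the auctioneer's prior, and that $j$ knows it and bids
truthfully. The $p_j$ need not be independent.

\begin{theorem}
\label{thm:revenue}
Let each $p_j$ have distribution Beta$(\alpha_j,\beta_j)$ with $\alpha_j\ge1$
and $\beta_j>0$, and let $q_j\ge\mu_j$. Then the expected revenue of the hybrid
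auction is at least $1-1/e$ times that of the per-click auction. In particular,
this holds for the Gittins index with any discount factor.
\end{theorem}
\begin{proof}
Let advertiser $1$ win the per-click auction, and let $R^*$ be the second
highest of the numbers $v_jq_j$. Neither depends on the CTRs, so that auction
earns $R^*\mu_1/q_1$ in expectation.

Fix the CTRs. The hybrid auction replaces each $v_jq_j$ by $V_j\ge v_jq_j$, so
its winner $w$ pays at least $\kappa_wR^*$ in expectation. If $w\ne1$, then $w$
has overtaken advertiser $1$, so $V_w>v_wq_w$ and hence $\kappa_w=1$. In either
case the payment is at least
\[
  \kappa_1R^*=\frac{R^*}{q_1}\min(p_1,q_1)\ \ge\ \frac{R^*}{q_1}\min(p_1,\mu_1).
\]
Take expectations and apply Lemma~\ref{lem:beta}.
\end{proof}

\begin{lemma}
\label{lem:beta}
Let $X$ have distribution Beta$(\alpha,\beta)$ with $\alpha\ge1$ and $\beta>0$,
and let $\mu=\E[X]$. Then $\E[\min(X,\mu)]\ge(1-1/e)\mu$.
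\end{lemma}
\begin{proof}
Take $U\sim\mathrm{Beta}(1,\alpha-1)$, with $U=1$ if $\alpha=1$, and take $T$
with the Gamma density proportional to $t^{\alpha+\beta-1}e^{-t}$ on
$(0,\infty)$. Let $X,U,T$ be independent and put $Z=XUT$. Writing
$(a)_k=a(a+1)\cdots(a+k-1)$, the Beta and Gamma moments give
\[
  \E[Z^k]=\frac{(\alpha)_k}{(\alpha+\beta)_k}\cdot\frac{k!}{(\alpha)_k}
  \cdot(\alpha+\beta)_k=k!\,.
\]
Thus $\E[e^{sZ}]=1/(1-s)$ for $|s|<1$, so $Z$ is exponential with mean $1$.
Also $\E[Z\mid X]=X(\alpha+\beta)/\alpha=X/\mu$. By Jensen's inequality for the
concave function $\min(\cdot,1)$,
\[
  \E[\min(X/\mu,1)]\ \ge\ \E[\min(Z,1)]=\int_0^1e^{-z}\,dz=1-1/e.
\]
\end{proof}

\paragraph{A Tight Example.}
The constant cannot be improved. Take two advertisers with independent CTRs and
$q_j=\mu_j$. The first has prior Beta$(1,\beta)$ and $v_1=1/\mu_1=\beta+1$. The
second has prior Beta$(N,N)$ and $v_2=1$. Advertiser $1$ wins both auctions
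almost surely. The per-click auction earns $1/2$, while the hybrid auction earns
\[
  \E[\kappa_1]\cdot\E[\max(p_2,1/2)]
  =\Big(1-\big(1-\tfrac1{\beta+1}\big)^{\beta+1}\Big)\,\E[\max(p_2,1/2)].
\]
As $\beta,N\to\infty$, the ratio of the revenues tends to $1-1/e$.

\section{Multi-Slot Auction}
\label{sec:multi}

This section is an extension, and nothing above depends on it. Suppose there
are $K<n$ slots, and that advertiser $j$ has CTR $\theta_sp_j$ in slot $s$,
where $1=\theta_1\ge\cdots\ge\theta_K>\theta_{K+1}=0$. Sort the effective bids
as $R_{(1)}\ge R_{(2)}\ge\cdots$. The laddered auction~\cite{agm,gm} gives slot
$s$ to the advertiser $j$ of rank $s$ and computes
\[
  C_s=\sum_{i=s}^K(\theta_i-\theta_{i+1})R_{(i+1)}.
\]
It charges $C_s$ per impression if $m_j>c_jq_j$, and $C_s/(\theta_sq_j)$ per
click otherwise.\footnote{In~\cite{gm} the per-impression charge is written as
$e_s=C_s/\theta_s$. We read this as a price per top-slot equivalent, so that an
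impression in slot $s$ costs $\theta_se_s$. Without the factor $\theta_s$, a
truthful advertiser in a low slot could lose money.}

\begin{theorem}
Truthful bidding is dominant in the laddered auction, and strongly dominant for
an advertiser with $p_j>0$. Under the hypotheses of Theorem~\ref{thm:revenue},
the expected revenue is at least $1-1/e$ times that of the laddered per-click
auction.
\end{theorem}
\begin{proof}
Let $A_i$ be the auction that gives a copy of the top slot to each of the $i$
highest effective bids, with $R_{(i+1)}$ in place of $R_{-j}$ in the payment
rule. For any bids, an advertiser's expected clicks and payment in the laddered
auction are the averages of those in $A_1,\ldots,A_K$ with weights
$\theta_i-\theta_{i+1}$.

In $A_i$, an advertiser faces the single-slot rule with $R$ equal to the $i$-th
highest competing effective bid. Theorem~\ref{thm:truth} gives dominance in
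each $A_i$, and hence in the average. For strong dominance, take $q$ and $R$
from that theorem and let every competitor have effective bid $R$.

For revenue, let $S$ be the set of winners in the per-click version of $A_i$,
and let $R^*$ be the highest losing effective bid there. That auction earns
$R^*\sum_{j\in S}\mu_j/q_j$. In the hybrid version, each winner $w$ pays at
least $\kappa_wR^*$. A winner outside $S$ has overtaken a member of $S$, so it
has $\kappa_w=1$, and there are as many such winners as displaced members of
$S$. The revenue is therefore at least $R^*\sum_{j\in S}\kappa_j$. By
Lemma~\ref{lem:beta}, $\E[\kappa_j]\ge(1-1/e)\mu_j/q_j$. Sum over $j\in S$ and
average over $i$.
\end{proof}

\section{Conclusion}

To a truthful advertiser, the hybrid auction is a second-price auction in which
its value is $V$ and its profit is scaled by $\kappa=\min(1,p/q)$. This gives
truthfulness, and it shows that the auctioneer's loss is controlled by the
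expectation of $\kappa$. For a Beta prior, $p/\mu$ is a conditional expectation
of a standard exponential variable, and Jensen's inequality then gives the
tight constant $1-1/e$.

\begin{thebibliography}{99}

\bibitem{agm}
G.~Aggarwal, A.~Goel, and R.~Motwani.
\newblock Truthful auctions for pricing search keywords.
\newblock {\em Proceedings of the 7th ACM Conference on Electronic Commerce},
  pages 1--7, 2006.

\bibitem{aow}
I.~Arab, P.~E. Oliveira, and T.~Wiklund.
\newblock Convex transform order of Beta distributions with some consequences.
\newblock arXiv:2005.08204, 2020.

\bibitem{bp}
R.~E. Barlow and F.~Proschan.
\newblock {\em Statistical Theory of Reliability and Life Testing}.
\newblock Holt, Rinehart and Winston, 1975.

\bibitem{dhy}
N.~R. Devanur, J.~D. Hartline, and Q.~Yan.
\newblock Envy freedom and prior-free mechanism design.
\newblock {\em Journal of Economic Theory}, 156:103--143, 2015.

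\bibitem{dufresne}
D.~Dufresne.
\newblock G distributions and the beta-gamma algebra.
\newblock {\em Electronic Journal of Probability}, 15:2163--2199, 2010.

\bibitem{gittins}
J.~C. Gittins.
\newblock Bandit processes and dynamic allocation indices.
\newblock {\em Journal of the Royal Statistical Society, Series B},
  41(2):148--177, 1979.

\bibitem{gm}
A.~Goel and K.~Munagala.
\newblock Hybrid keyword search auctions.
\newblock {\em Proceedings of the 18th International Conference on World Wide
  Web}, 2009. arXiv:0807.2496.

\bibitem{lp}
G.~Letac and M.~Piccioni.
\newblock The Dirichlet curve of a probability in $\mathbf{R}^d$.
\newblock arXiv:1405.4744, 2014.

\bibitem{ss}
M.~Shaked and J.~G. Shanthikumar.
\newblock {\em Stochastic Orders}.
\newblock Springer, 2007.

\bibitem{vickrey}
W.~Vickrey.
\newblock Counterspeculation, auctions, and competitive sealed tenders.
\newblock {\em Journal of Finance}, 16(1):8--37, 1961.

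\bibitem{whitt}
W.~Whitt.
\newblock Uniform conditional variability ordering of probability distributions.
\newblock {\em Journal of Applied Probability}, 22(3):619--633, 1985.

\bibitem{zw}
Y.~Zhu and K.~C. Wilbur.
\newblock Hybrid advertising auctions.
\newblock {\em Marketing Science}, 30(2):249--273, 2011.

\end{thebibliography}

\end{document}
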